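\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Del}{\Delta}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\aP}{\mathscr{AP}}
\newcommand{\AP}{\mathbb{AP}}
\newcommand{\WW}{\mathbb{W}}

\begin{document}

\title{Quantum Bohr compactification from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of So{\l}tan's theorem that the almost
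periodic elements for a quantum semigroup form its universal compact quantum
group. The compactification is obtained as the largest subalgebra of the
multiplier algebra satisfying Woronowicz's density conditions, so that its
existence, universality and functoriality require neither representations nor a
Haar measure. We then identify it with the algebra of almost periodic elements.
In this step a norm estimate takes the place of irreducible representations and
the coinverse.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a \emph{quantum semigroup} we mean a pair $G=(A,\Del)$ in which $A$ is a
$\cst$-algebra and $\Del\in\Mor(A,A\tens A)$ is coassociative. Following
S.L.~Woronowicz (\cite{cqg}), such a pair is called a \emph{compact quantum
group} when $A$ has a unit and
\begin{equation}\label{dense}
\bigl[\Del(A)(I\tens A)\bigr]=A\tens A=\bigl[(A\tens I)\Del(A)\bigr],
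\end{equation}
where square brackets denote the closed linear span.

In \cite{sol} P.M.~So{\l}tan attached to every quantum semigroup $G$ the space
$\AP(G)$ of \emph{almost periodic elements}. It is the closure in $\M(A)$ of the
set of matrix elements of \emph{admissible} representations, i.e.~of those
finite dimensional representations which are invertible together with their
transposes. His main result (\cite[Proposition 2.13, Theorems 3.1 and 3.2]{sol})
says that $\AP(G)$ with the restriction of $\Del$ is a compact quantum group
$\bb G$, that every morphism from $G$ to a compact quantum group factors
uniquely through $\bb G$, and that $\bb$ is a functor. Our aim is to prove this
result, in the same generality, directly from \eqref{dense}.

The original proof, of which an account is also given in
\cite[Section 3]{daws}, draws on a large part of the theory of compact quantum
groups. It uses the characterization of compact matrix quantum groups from
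\cite{remcmqg}, the unitarizability theorem from \cite{pseudogr} and, from
\cite{cqg}, the decomposition into irreducible representations, the coinverse
and the density of matrix elements. Another proof of the existence of the
universal object is due to A.~Chirvasitu (\cite{chi}), who verifies the
hypotheses of the special adjoint functor theorem for the category of compact
quantum groups.

We make two simplifications. The first is that condition \eqref{dense} passes to
homomorphic images and to the $\cst$-algebra generated by any family of
subalgebras satisfying it. Hence $\M(A)$ has a largest such subalgebra, and
universality is a consequence of maximality. The second concerns the equality of
this subalgebra with $\AP(G)$, for which one must know that finite dimensional
representations of a compact quantum group are admissible. The usual argument
passes through irreducible representations
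(\cite[Lemma 6.9 and Proposition 6.10]{mvd}). We approximate a given
representation in norm by adjoints of matrix elements and average twice. This
produces a left and a right inverse of the transpose.

For compact $G$ So{\l}tan's result contains the density part of the Peter--Weyl
theorem, so no proof can avoid that fact. Instead of quoting it we prove it in
the Appendix, together with the existence of the Haar measure. Thus our proof
assumes no result about quantum groups.

Several ingredients are borrowed. The computations in Lemma \ref{gen} and
formula \eqref{inv} are those of A.~Maes and A.~Van Daele
(\cite[Section 3]{mvd}), who apply them to algebras generated by matrix
elements. Describing a compactification as the largest subalgebra of a given
kind is a classical device, used for the quantum Eberlein compactification by
B.~Das and M.~Daws (\cite[Theorem 5.1]{dd}). Producing intertwiners by averaging
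is standard, and the Appendix contains condensed forms of known arguments from
\cite{hvd,cqg,mvd}. Our contribution is the representation-free proof in
Sections \ref{constr} and \ref{universal} and the proof of Proposition
\ref{transp}.

The paper is arranged as follows. In Section \ref{constr} we construct the
compactification and in Section \ref{universal} we prove that it is universal
and functorial. Section \ref{ape} identifies it with $\AP(G)$. One inclusion is
proved in Subsection \ref{adm}, the approximation argument occupies Subsection
\ref{invtr}, and So{\l}tan's theorem is obtained in Subsection \ref{ident}.

All tensor products of $\cst$-algebras are minimal, so that
$D\tens D\subset\M(A\tens A)$ for any $\cst$-subalgebra $D$ of the multiplier
algebra $\M(A)$. A unital subalgebra of $\M(A)$ is one containing the unit $I$
of $\M(A)$. Elements of $\Mor(B,A)$ are non degenerate $*$-homomorphisms
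$B\to\M(A)$, and their canonical extensions to $\M(B)$ are denoted by the same
symbols. We make no separability or faithfulness assumptions.

\section{Construction of the compactification}\label{constr}

Throughout this section $G=(A,\Del)$ is a quantum semigroup.

\begin{defn}
A unital $\cst$-subalgebra $D\subset\M(A)$ is a \emph{Woronowicz subalgebra} if
\[
\bigl[\Del(D)(I\tens D)\bigr]=D\tens D=\bigl[(D\tens I)\Del(D)\bigr].
\]
\end{defn}

These equalities imply that $\Del(D)\subset D\tens D$, and coassociativity is
inherited from $G$. They therefore say exactly that $(D,\Del|_D)$ is a compact
quantum group. It is enough to test them on generators.

\begin{lem}\label{gen}
Let $X\subset\M(A)$ be a $*$-invariant set and let $D$ be the unital
$\cst$-algebra generated by $X$. Put $L=\bigl[\Del(D)(I\tens D)\bigr]$ and
$R=\bigl[(D\tens I)\Del(D)\bigr]$. If
\[
\Del(x)\in D\tens D,\qquad x\tens I\in L,\qquad I\tens x\in R
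\]
for all $x\in X$, then $D$ is a Woronowicz subalgebra.
\end{lem}

\begin{proof}
The first condition gives $\Del(D)\subset D\tens D$, so $L$ and $R$ lie in
$D\tens D$. If $y\in D$ and $y\tens I\in L$, then
\[
L(y\tens I)\subset\bigl[\Del(D)(y\tens I)(I\tens D)\bigr]\subset L.
\]
Hence $\{y\in D:\:y\tens I\in L\}$ is a closed unital subalgebra. It contains
$X=X^*$, so it equals $D$. Since $L(I\tens D)\subset L$, we get $L=D\tens D$.
Likewise $I\tens y\in R$ implies
$(I\tens y)R\subset\bigl[(D\tens I)(I\tens y)\Del(D)\bigr]\subset R$, and the
same reasoning gives $R=D\tens D$.
\end{proof}

\begin{prop}\label{largest}
There is a largest Woronowicz subalgebra of $\M(A)$.
\end{prop}

\begin{proof}
Let $X$ be the union of all Woronowicz subalgebras ($\CC I$ is one of them).
Each $x\in X$ satisfies the three conditions of Lemma \ref{gen} relative to a
Woronowicz subalgebra containing it, and therefore also relative to the bigger
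algebra $D$ generated by $X$. So $D$ is a Woronowicz subalgebra.
\end{proof}

\begin{defn}\label{defb}
We denote the largest Woronowicz subalgebra by $\WW(G)$, the compact quantum
group $\bigl(\WW(G),\Del|_{\WW(G)}\bigr)$ by $\bb G$, and the inclusion of
$\WW(G)$ into $\M(A)$ by $\chi_G$.
\end{defn}

Theorem \ref{main} will show that $\bb G$ and $\chi_G$ are the objects so
denoted in \cite{sol}.

\section{Universality and functoriality}\label{universal}

Given quantum semigroups $G_1=(A_1,\Del_1)$ and $G_2=(A_2,\Del_2)$, we call
$\Psi\in\Mor(A_1,A_2)$ a \emph{morphism from $G_2$ to $G_1$} if
$(\Psi\tens\Psi)\circ\Del_1=\Del_2\circ\Psi$. For example, $\chi_G$ is a
morphism from $G$ to $\bb G$.

\begin{thm}\label{univ}
Let $\Phi\in\Mor(B,A)$ be a morphism from a quantum semigroup $G=(A,\Del)$ to a
compact quantum group $K=(B,\Del_K)$. Then $\Phi=\chi_G\circ\bb\Phi$ for exactly
one morphism $\bb\Phi\in\Mor\bigl(B,\WW(G)\bigr)$ from $\bb G$ to $K$.
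\end{thm}

\begin{proof}
The range $D=\Phi(B)$ is a unital $\cst$-subalgebra of $\M(A)$. The map
$\Phi\tens\Phi$ takes $B\tens B$ onto $D\tens D$, and it takes the linearly
dense sets $\Del_K(B)(I\tens B)$ and $(B\tens I)\Del_K(B)$ onto
$\Del(D)(I\tens D)$ and $(D\tens I)\Del(D)$. Thus $D$ is a Woronowicz
subalgebra, whence $D\subset\WW(G)$. We let $\bb\Phi$ be $\Phi$ with its
codomain restricted to $\WW(G)$. No other choice is possible, because $\chi_G$
is one-to-one.
\end{proof}

\begin{thm}\label{funct}
Every morphism $\Psi$ from $G_2$ to $G_1$ determines a unique morphism $\bb\Psi$
from $\bb G_2$ to $\bb G_1$ with $\Psi\circ\chi_{G_1}=\chi_{G_2}\circ\bb\Psi$.
This makes $\bb$ a covariant functor from quantum semigroups to compact quantum
groups.
\end{thm}

\begin{proof}
Apply Theorem \ref{univ} to $\Psi\circ\chi_{G_1}$. The resulting map is the
restriction of $\Psi$ to $\WW(G_1)$, and restriction preserves identities and
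compositions.
\end{proof}

\section{Almost periodic elements}\label{ape}

\subsection{Admissible representations}\label{adm}

Let $G=(A,\Del)$ be a quantum semigroup. For a matrix $T=(t_{kl})$ over $\M(A)$
put $T^\top=(t_{lk})$ and $\overline{T}=(t_{kl}^*)$. We state the definitions of
\cite[Section 2]{sol} with a basis of the carrier space fixed. A \emph{bounded
representation} of $G$ is an invertible $T\in M_n\bigl(\M(A)\bigr)$ such that
\begin{equation}\label{rep}
\Del(t_{kl})=\sum_p t_{kp}\tens t_{pl}
\end{equation}
for all $k,l$, that is $(\id\tens\Del)T=T_{12}T_{13}$. It is \emph{admissible}
if $T^\top$ is invertible as well. Its \emph{matrix elements} are the linear
combinations of its entries. We write $\aP(G)$ for the set of matrix elements of
all admissible representations and $\AP(G)$ for the norm closure of $\aP(G)$.

\begin{prop}\label{easy}
The set $\aP(G)$ is a unital $*$-algebra and $\AP(G)$ is a Woronowicz
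subalgebra.
\end{prop}

\begin{proof}
Let $T$ and $S$ be admissible, of sizes $n$ and $m$. Consider $T\oplus S$,
$\overline{T}$ and the matrix $T_{13}S_{23}\in M_n\tens M_m\tens\M(A)$, whose
entries are the products $t_{ij}s_{kl}$. All three satisfy \eqref{rep}, since
$\Del$ is a $*$-homomorphism. They are admissible, because
\[
(T\oplus S)^\top=T^\top\oplus S^\top,\qquad
(T_{13}S_{23})^\top=(T^\top)_{13}(S^\top)_{23},
\]
while $\overline{T}=(T^\top)^*$ and $\overline{T}{}^\top=T^*$. The $1\times1$
matrix $I$ is admissible too. This proves the first assertion.

An admissible $T$ lies in the unital $\cst$-subalgebra $M_n\bigl(\AP(G)\bigr)$
of $M_n\bigl(\M(A)\bigr)$, and hence so does its inverse $T^{-1}=(r_{kl})$. By
\eqref{rep},
\begin{equation}\label{inv}
t_{kl}\tens I=\sum_p\Del(t_{kp})(I\tens r_{pl}),\qquad
I\tens t_{kl}=\sum_p(r_{kp}\tens I)\Del(t_{pl}).
\end{equation}
So Lemma \ref{gen} applies to the set of entries of admissible representations.
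\end{proof}

\subsection{Invertibility of the transpose}\label{invtr}

Let $K=(B,\Del)$ be a compact quantum group. We shall use two facts, both proved
in the Appendix. First, $B$ has a state $h$ such that
\begin{equation}\label{haar}
(h\tens\id)\Del(a)=h(a)I=(\id\tens h)\Del(a),\qquad a\in B.
\end{equation}
Second, the matrix elements of finite dimensional unitary representations of $K$
are dense in $B$.

For a rectangular matrix $Z=(z_{kl})$ over $B$ we denote by $h(Z)$, $Z_{12}$ and
$Z_{13}$ the matrices with entries $h(z_{kl})$, $z_{kl}\tens I$ and
$I\tens z_{kl}$. Scalar matrices are also regarded as matrices over $B$. The map
$h\colon M_n(B)\to M_n$ is a unital contraction.

\begin{prop}\label{transp}
Every bounded representation $T\in M_n(B)$ of a compact quantum group
$K=(B,\Del)$ is admissible.
\end{prop}

\begin{proof}
The adjoints of matrix elements of unitary representations are dense in $B$.
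Taking a direct sum, we find one finite dimensional unitary representation $U$
and a matrix $T'\in M_n(B)$, whose entries are linear combinations of entries of
$\overline{U}$, with
\[
\|T-T'\|<\|T^{-1}\|^{-1}.
\]
Using matrix units we write $T'$ as a finite sum
$\sum_j\alpha_j\overline{U}\beta_j$ with rectangular scalar matrices
$\alpha_j,\beta_j$. In other words $T'=\alpha S\beta$, where $\alpha,\beta$ are
scalar and $S=\overline{U}\oplus\dots\oplus\overline{U}$. The matrix $S$
satisfies \eqref{rep} and $S^\top=U^*\oplus\dots\oplus U^*$ is invertible.
(Invertibility of $S$ itself will not be used.) Define scalar matrices
\[
x=h(T^{-1}\alpha S),\qquad y=h(S\beta T^{-1}).
\]
Both $x\beta=h(T^{-1}T')$ and $\alpha y=h(T'T^{-1})$ are at distance less than
$1$ from the identity matrix. Hence $x$ has a scalar right inverse and $y$ has a
scalar left inverse.

From \eqref{rep} we get
\begin{align*}
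(\id\tens\Del)(T^{-1}\alpha S)&=T_{13}^{-1}\,(T^{-1}\alpha S)_{12}\,S_{13},\\
(\id\tens\Del)(S\beta T^{-1})&=S_{12}\,(S\beta T^{-1})_{13}\,T_{12}^{-1}.
\end{align*}
Apply $h\tens\id$ to the entries in the first line and $\id\tens h$ to those in
the second. By \eqref{haar} the result is $x=T^{-1}xS$ and $y=SyT^{-1}$, that
is $Tx=xS$ and $yT=Sy$. Transposition reverses a product in which one factor is
scalar, so
\[
x^\top T^\top=S^\top x^\top,\qquad T^\top y^\top=y^\top S^\top.
\]
Now $S^\top x^\top$ has a left inverse and $y^\top S^\top$ has a right inverse.
Therefore $T^\top$ has both.
\end{proof}

\subsection{Identification of the compactification}\label{ident}

We can now complete the proof of So{\l}tan's theorem.

\begin{thm}\label{main}
For any quantum semigroup $G=(A,\Del)$ we have $\AP(G)=\WW(G)$. Thus
$\bigl(\AP(G),\Del|_{\AP(G)}\bigr)$ is a compact quantum group, it has the
universal property of Theorem \ref{univ}, and it depends functorially on $G$ as
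in Theorem \ref{funct}.
\end{thm}

\begin{proof}
Proposition \ref{easy} and maximality give $\AP(G)\subset\WW(G)$. Conversely,
by Proposition \ref{transp} every finite dimensional unitary representation of
$\bb G$ is admissible. Viewed as a matrix over $\M(A)$ it is an admissible
representation of $G$. The matrix elements of such representations are dense in
$\WW(G)$ by Proposition \ref{pw}, so $\WW(G)\subset\AP(G)$.
\end{proof}

\begin{rem}
Unitarizability of admissible representations (\cite[Corollary 2.9]{sol}) was
not needed above, but it is quickly recovered. An admissible $T$ is a bounded
representation of $\bb G$. If $h$ is the state \eqref{haar} for $\bb G$, then
$Q=h(T^*T)$ is positive and invertible. Applying $h\tens\id$ to the entries of
$(\id\tens\Del)(T^*T)=T_{13}^*(T^*T)_{12}T_{13}$ gives $Q=T^*QT$, so
$Q^{1/2}TQ^{-1/2}$ is an invertible isometry. Consequently $\aP(G)$ is precisely
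the set of matrix elements of finite dimensional unitary representations of
$\bb G$, that is, the canonical Hopf $*$-algebra which \cite{cqg} associates
with $\bb G$.
\end{rem}

\appendix

\section{Haar measure and density of matrix elements}

Here we prove the two classical facts used in Section \ref{ape}. Both are due to
Woronowicz (\cite{cqg}). The first proof follows Van Daele (\cite{hvd}), who
removed the separability assumption, and the second is extracted from the study
of the regular representation in \cite{cqg,mvd}. Let $K=(B,\Del)$ be a compact
quantum group and write $\mu*\nu=(\mu\tens\nu)\circ\Del$ for states $\mu,\nu$ of
$B$.

\begin{prop}
There is a state $h$ of $B$ satisfying \eqref{haar}.
\end{prop}

\begin{proof}
Condition \eqref{haar} means that $h*\rho=h=\rho*h$ for all states $\rho$. By
weak$^*$ compactness it suffices to arrange this for $\rho$ in a non empty
finite set $F$. Let $\omega$ be the arithmetic mean of $F$ and let $h$ be a
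weak$^*$ cluster point of $\frac1n\sum_{k=1}^n\omega^{*k}$. Then
$h*\omega=h=\omega*h$.

For $a\in B$ put $c=(\id\tens h)\Del(a)$ and $d=\Del(c)-c\tens I$. We have
$(\id\tens\omega)\Del(c)=c$, and so
\[
(h\tens\omega)(d^*d)=(h*\omega)(c^*c)-2h(c^*c)+h(c^*c)=0.
\]
Hence $(h\tens\rho)(d^*d)=0$ for $\rho\in F$. By the Schwarz inequality
$(h\tens\rho)\bigl((b\tens I)d\bigr)=0$ for all $b\in B$, which reads
\[
\bigl(h\tens(\rho*h)\bigr)\bigl((b\tens I)\Del(a)\bigr)
=(h\tens h)\bigl((b\tens I)\Del(a)\bigr).
\]
Now \eqref{dense} yields $\rho*h=h$. The flipped comultiplication also satisfies
\eqref{dense} (take adjoints), and for it the same argument yields $h*\rho=h$.
\end{proof}

\begin{prop}\label{pw}
The matrix elements of finite dimensional unitary representations of $K$ form a
dense subspace of $B$.
\end{prop}

\begin{proof}
They form a subspace, as one sees by taking direct sums. Let $H$ be the GNS
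space of $h$ and $\eta\colon B\to H$ the canonical map. We identify
$\M\bigl(\K(H)\tens B\bigr)$ with the algebra of adjointable operators on the
Hilbert $B$-module $H\tens B$ (see \cite{lance}). The map $\eta\tens\id$ extends
to a contraction $B\tens B\to H\tens B$ with dense range, and the images of
$v,w\in B\tens B$ have inner product $(h\tens\id)(v^*w)$. The map
\[
V\bigl(\eta(a)\tens b\bigr)=(\eta\tens\id)\bigl(\Del(a)(I\tens b)\bigr)
\]
preserves inner products by \eqref{haar} and has linearly dense range by
\eqref{dense}, so it defines a unitary $V$ on $H\tens B$. The module maps
$(\id\tens\Del)V$ and $V_{12}V_{13}$ send $\eta(a)\tens I\tens I$ to the images
under $\eta\tens\id\tens\id$ of $(\id\tens\Del)\Del(a)$ and
$(\Del\tens\id)\Del(a)$ respectively. Hence $(\id\tens\Del)V=V_{12}V_{13}$.

For a finite rank projection $p$ on $H$ the element $Z=V^*(p\tens I)V$ lies in
$\K(H)\tens B$, so $k_p=(\id\tens h)Z$ is a positive compact operator. Applying
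$h$ to the middle leg of $(\id\tens\Del)Z=V_{13}^*Z_{12}V_{13}$ we obtain
\[
k_p\tens I=V^*(k_p\tens I)V.
\]
Let $q$ be the spectral projection of $k_p$ for a non zero eigenvalue. Then $q$
has finite rank and $q\tens I$ commutes with $V$. Thus $V$ restricts to a finite
dimensional unitary representation $V_q$ on $qH$. As $p$ increases to the
identity,
\[
\la\xi,k_p\xi\ra
=h\bigl(\la V(\xi\tens I),(p\tens I)V(\xi\tens I)\ra\bigr)
\longrightarrow\|\xi\|^2,\qquad\xi\in H.
\]
So no non zero vector is annihilated by every $k_p$, and the spaces $qH$
obtained from all $p$ span a dense subspace of $H$.

For $\xi\in qH$ and $\zeta\in H$ the element
$\la\zeta\tens I,V(\xi\tens I)\ra=\la q\zeta\tens I,V(\xi\tens I)\ra$ is a
matrix element of $V_q$. By linearity and continuity in $\xi$, the closure of
the space of matrix elements contains
\[
\bigl\la\eta(b^*)\tens I,V\bigl(\eta(a)\tens I\bigr)\bigr\ra
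=(h\tens\id)\bigl((b\tens I)\Del(a)\bigr)
\]
for all $a,b\in B$. By \eqref{dense} these elements are linearly dense in $B$.
\end{proof}

\end{document}
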